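# Polarization-Entangled Bell States Generation at Optimal Brightness by Pump Control in Nonlinear Fiber with Birefringent Joints

Claude

*Autonomous unpublished manuscript*

Abstract: It is shown theoretically that a fixed, passive fiber can generate all four Bell states, and every other two-photon polarization state, with the pump as the only control. The best possible pair rate is determined exactly in the low gain regime. Relative to the ideal source based on two scalar scattering processes, it is 16/9, 10/9, 8/9 and 2/3 when the pump selects among one, two, three and four Bell states, and 0.610 when it selects among all pure states. The first four values are attained, and the last is approached arbitrarily closely. The polarizations of a two-color pump alone can select all four Bell states at 97% of the optimal rate.

Spontaneous four-photon scattering (FPS) in optical fiber produces entangled photons directly in the 1.5μm band. Most fiber sources superpose two scalar scattering processes, by time multiplexing [1] or in a polarization diversity loop [2]. Zhou et al. [3] obtained this superposition in one birefringent microstructure fiber, and selected either of two Bell states with the pump polarization. Later in-line sources used spliced birefringent fibers [4, 5]. Lin, Yaman and Agrawal [6] showed that two orthogonal pumps generate polarization entanglement in an isotropic fiber, and that circular polarizations are favorable.

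Recently, pump control has been developed on other platforms, since it keeps adjustable components out of the path of the photons. Titchener et al. [7] designed a waveguide array in which each pump input produces one path-encoded Bell state, and Seshadri et al. [8] synthesized the frequency-bin Bell basis. For polarization, thin films [9] and metasurfaces [10] offer pump tuning among symmetric states. Access to the full Bell basis has relied on a wave plate in one photon's arm, as in [11], or on an interferometer containing several crystals [12].

On the other hand, a birefringent or dispersive fiber placed between two nonlinear fibers makes their pair amplitudes interfere, as Riazi et al. [13] and Cui et al. [14] have shown. We use this idea, together with the idea of [7] that different pump inputs can address different output states. To our knowledge, it has not been determined which polarization states a fixed fiber can deliver under pump control, or at what rate.

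In this paper, we answer both questions. We derive bounds that hold for every birefringence profile and pump spectrum, and construct sources that reach them. One source performs the task of [3], with the same single-frequency pump, at a higher rate than an ideal scalar source. Others extend pump control to the full Bell basis and to all states. The work is entirely theoretical.

The setup is a passive structure containing single-mode Kerr fiber of total length $L$ and nonlinear coefficient $\gamma$, each point of which is traversed once. Its birefringence, dispersion, loss and linear components are arbitrary but fixed. The signal and idler have frequency offsets $\pm\Omega$. The pump consists of coherent lines at other offsets $\nu$, with Jones vectors $\sqrt P\,p_\nu$. Here $P$ is the mean power and $\sum_\nu|p_\nu|^2=1$. Following the vector FPS theory [15], we take an instantaneous isotropic nonlinearity and omit Raman scattering. We work to first order in $\gamma PL$.

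Let $\Phi^\pm=(HH\pm VV)/\sqrt2$ and $\Psi^\pm=(HV\pm VH)/\sqrt2$, with the signal written first. We use the "magic" basis

$$e_1=\Phi^+,\quad e_2=i\Phi^-,\quad e_3=i\Psi^+,\quad e_4=\Psi^-,$$

which has three standard properties [16]:

- The maximally entangled states are the real unit vectors, up to a phase.
- The operators $U\otimes U'$ with $U,U'\in SU(2)$ are exactly the matrices of $SO(4)$.
- A unit vector $q$ is a product state if and only if $\sum_jq_j^2=0$. Equivalently, $q=(a+ib)/\sqrt2$ with $a,b$ real and orthonormal.

The nonlinear term of the propagation equation is $i\gamma[\frac23(A^\dagger A)A+\frac13(A^TA)A^*]$. On linearizing about a pump field $E$, the coefficient of the conjugate sideband field is $i\gamma[\frac23EE^T+\frac13(E^TE)I]$. Read as a two-photon vector, this is $i\gamma K(E\otimes E)$, where

$$K=\mathrm{diag}(k_1,k_2,k_3,k_4)=\mathrm{diag}\left(\tfrac43,\tfrac23,\tfrac23,0\right).\tag{1}$$

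For example, $K(HH)=HH+\frac13VV$ contains a scalar and a vector process. The frequencies $\Omega$ and $-\Omega$ are coupled by the time average of $E\otimes E$. Hence the output pair amplitude is $i\gamma PL\,\psi$, with

$$\psi=\frac1L\int_0^L(V_s\otimes V_i)\,K\sum_\nu U_\nu p_\nu\otimes U_{-\nu}p_{-\nu}\;dz.\tag{2}$$

The Jones matrix $U_\nu(z)$ carries a pump line from the input to $z$, while $V_s(z)$ and $V_i(z)$ carry the photons from $z$ to the output. All have norm at most 1. Since $K(p\otimes p')=K(p'\otimes p)$, two lines $\pm\nu$ that share a power fraction $\lambda$ equally contribute $\lambda Kq$, where $q$ is the product of their unit Jones vectors.

The pair rate per unit bandwidth is $(\gamma PL)^2|\psi|^2$. We define the brightness as $B=2|\psi|^2$. The ideal scalar sources [1–4] have $\psi=(HH+e^{i\phi}VV)/2$, so $B=1$.

The two-pump scheme [6] gives a second benchmark. Orthogonal pumps have $q=(a+ie_4)/\sqrt2$, so a uniform isotropic fiber produces a real unit vector $u\perp e_4$ with $1/B=\sum_{j\le3}u_j^2/k_j^2$. This gives $B=16/9$ for $\Phi^+$. For three orthogonal Bell states the values of $1/B$ sum to $81/16$, so the weakest has $B\le16/27$. A fourth is unavailable.

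The brightness of a fixed source on a set of target states is the largest $B$ that it guarantees for every target, when each is generated exactly by changing only the pump. Let $B_m$ be the supremum over all sources for $m$ of the Bell states, and $B_\infty$ the supremum for all pure states. Our main result is

$$B_m=\frac{k_1^2+\dots+k_m^2}{m},\qquad B_\infty=\left[\frac{8}{9\pi}\left(2+\frac{\ln(2+\sqrt3)}{\sqrt3}\right)\right]^2\approx0.610.\tag{3}$$

Table 1 compares these values with earlier fiber schemes, evaluated in the same model and without loss.

Table 1. Brightness at equal pump power and nonlinear fiber length

| Selected states | Benchmark | Optimum (this paper) |
|---|---|---|
| One Bell state | 1 with one pump line [1–4]; 16/9 with two [6] | 16/9, with one line |
| Two Bell states | 1 [3] | 10/9, with one line |
| Three Bell states | 16/27, by optimizing the scheme of [6] | 8/9 |
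| Four Bell states | 1/4, if $L$ is shared between two scalar sources | 2/3 |
| All pure states | no fiber scheme known to us | 0.610 |

Firstly, we prove that no source exceeds (3). Define the seminorm

$$h(x)=\max_q|\langle x,Kq\rangle|,$$

where $q$ runs over unit product vectors. It is the larger Schmidt coefficient of $Kx$. Therefore

$$h(x)\ge|Kx|/\sqrt2,\quad\text{with equality for real }x,\tag{4}$$

because a real $Kx$ has two equal Schmidt coefficients. The Cauchy–Schwarz inequality gives $\sum_\nu|U_\nu p_\nu||U_{-\nu}p_{-\nu}|\le1$. For any pump and any real unit target $w$, (2) then yields

$$|\langle w,\psi\rangle|\le\frac1L\int_0^Lh\big((V_s\otimes V_i)^\dagger w\big)\,dz.\tag{5}$$

A matrix of norm at most 1 is the mean of two unitary matrices, as is seen by writing each singular value as $(e^{i\alpha}+e^{-i\alpha})/2$. At each $z$, the matrix $(V_s\otimes V_i)^\dagger$ is thus the mean of four matrices $e^{i\phi_l}O_l$ with $O_l\in SO(4)$. By (4),

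$$\sqrt2\,h\big((V_s\otimes V_i)^\dagger w\big)\le\frac14\sum_{l=1}^4|KO_lw|.\tag{6}$$

Since the source is fixed, the $O_l$ do not depend on the target.

For $m$ real orthonormal targets $w_k$ and any $O\in SO(4)$, put $t_j=\sum_k(Ow_k)_j^2$. Then $0\le t_j\le1$ and $\sum_jt_j=m$, so

$$\frac1m\sum_k|KOw_k|\le\Big(\frac1m\sum_jk_j^2t_j\Big)^{1/2}\le\Big(\frac{k_1^2+\dots+k_m^2}{m}\Big)^{1/2}.\tag{7}$$

The weakest target has no more than the average amplitude. Averaging (5) and (6) over the targets therefore proves the upper bound on $B_m$.

For $B_\infty$ we average over all real unit vectors $w$. The mean $\kappa$ of $|KOw|$ is independent of $O$. On this sphere, $w_1=\sqrt t\cos\varphi$ and $w_4=\sqrt t\sin\varphi$, where $t\in[0,1]$ and $\varphi$ are independent and uniform. With $c=2\cos\varphi$,

$$
\begin{aligned}
\kappa&=\frac23\cdot\frac2\pi\int_0^{\pi/2}\!\!\int_0^1\sqrt{1+(c^2-1)t}\;dt\,d\varphi\\
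&=\frac{8}{9\pi}\int_0^{\pi/2}\Big(c+\frac1{1+c}\Big)d\varphi=\frac{8}{9\pi}\Big(2+\frac{\ln(2+\sqrt3)}{\sqrt3}\Big).
\end{aligned}\tag{8}
$$

Hence $B_\infty\le\kappa^2$.

These bounds concern the overlap with the target, so accepting a lower fidelity cannot increase the rate of pairs in the target state. They also hold at each signal and idler frequency for a pulsed pump, with integrals replacing sums and pulse energy replacing $P$. In strongly birefringent fiber the process $HH\to VV$ averages out [15], and $K$ becomes $\mathrm{diag}(1,1,\frac23,0)$. The same proof then gives $B\le1$, so the scheme of [3] is optimal for its type of fiber.

Then, we construct sources that reach (3). They consist of equal sections of lossless, phase-matched Kerr fiber with negligible birefringence, such as spun fiber near its zero dispersion wavelength. The birefringence is placed in linear joints before, between and after the sections.

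For one or two Bell states, two sections and one pump line at $\nu=0$ suffice. The joint between the sections has the Jones matrix

$$W(\omega)=e^{i\theta\omega^2/(2\Omega^2)}\begin{pmatrix}1&0\\0&e^{i\theta}\end{pmatrix}\exp\Big(-\frac{i\pi\omega}{2\Omega}\sigma_x\Big).\tag{9}$$

From right to left, the factors describe a birefringent fiber at 45 degrees with differential delay $\tau=\pi/\Omega$, a retarder, and a dispersive fiber. Equation (2) becomes

$$\psi=\tfrac12\big[(W(\Omega)\otimes W(-\Omega))K+K(W(0)\otimes W(0))\big]\,p\otimes p.$$

The operator $W(\Omega)\otimes W(-\Omega)$ sends $HH$ to $e^{3i\theta}VV$ and $VV$ to $e^{i\theta}HH$. For $\theta=0$ and an $H$ polarized pump,

$$\psi=\tfrac23(HH+VV),\qquad B=\tfrac{16}9.\tag{10}$$

The vector process of each section adds in phase to the scalar process of the other. For $\theta=\pi/2$, the pump polarizations $H$ and $V$ give

$$\psi_H=\frac{3+i}{6}(HH-iVV),\qquad\psi_V=\frac{-1+3i}{6}(HH+iVV).\tag{11}$$

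Both have $B=10/9$, and a fixed output retarder converts them to $\Phi^\pm$. The choice $\theta=-\pi/2$ gives the complex conjugate amplitudes.

At the wavelengths of [3], $\Omega/2\pi=0.354$THz and $\tau=1.41$ps. The phase $\theta=-\pi/2$ requires about 15m of standard fiber. The source (10) also tolerates a finite bandwidth. At offsets $\pm(\Omega+\delta)$, its joint fixes $e_1$ and rotates the $(e_2,e_4)$ plane by $\pi+\delta\tau$. Since $K(HH)\propto2e_1-ie_2$, the fidelity is $[1+\frac14\sin^2(\delta\tau/2)]^{-1}$. For a monochromatic pump this exceeds 0.999 throughout the 0.2nm filters of [3].

For larger sets of states, we need joints with prescribed $SU(2)$ matrices at finitely many frequencies. A demultiplexer, fixed polarization controllers and a multiplexer provide such a joint. It can also be built in line, in the spirit of birefringent filter synthesis [17], from plates $\exp[-i(b+\tau\omega)\,\mathbf n\cdot\boldsymbol\sigma/2]$. The proof is a standard commutator argument.

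One plate can equal the identity at one frequency and any $g\in SU(2)$ at another frequency $\omega_0$. Every $g=e^{i\alpha\mathbf n\cdot\boldsymbol\sigma}$ is a commutator $fgf^{-1}g^{-1}$ of suitable elements; explicitly, it equals $g_1g_2g_1^{-1}g_2^{-1}$ with $g_1=e^{i\alpha\mathbf n\cdot\boldsymbol\sigma/2}$, $g_2=i\mathbf n'\cdot\boldsymbol\sigma$ and $\mathbf n'\perp\mathbf n$. Take two chains of plates equal to $g_1$ and $g_2$ at $\omega_0$, and equal to the identity on frequency sets $F_1$ and $F_2$, respectively. Their commutator is again a chain of plates. It equals $g$ at $\omega_0$ and the identity on $F_1\cup F_2$. By induction, one frequency can be addressed without changing the others, and concatenation gives the required joint.

Consequently, each $U_\nu\in SU(2)$ and $V_s\otimes V_i\in SO(4)$ may be chosen independently in every section. We place the pump lines at odd multiples of a frequency of which $\Omega$ is an even multiple. No classical mixing product then falls on the signal or idler.

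For any $m\le4$, choose a real orthonormal basis $u_1,\dots,u_4$ with $|Ku_k|^2=(k_1^2+\dots+k_m^2)/m$ for $k\le m$. Only $m=3,4$ remain to be treated. For $m=3$, take a basis of the span of $e_1,e_2,e_3$ whose first components all equal $1/\sqrt3$, and add $u_4=e_4$. For $m=4$, take the rows of $s/2$, where

$$s=\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}.$$

Use four sections. In section $n$, set $V_s\otimes V_i=S_n=\sum_ls_{nl}u_lu_l^T$, which lies in $SO(4)$. State $k$ is selected by launching two lines $\pm\nu_k$ of equal power, with the product polarization

$$q_k=\frac1{\sqrt2}\Big(\frac{Ku_k}{|Ku_k|}+ie_4\Big).$$

In section $n$, set $U_{\nu_k}=s_{nk}I$ and $U_{-\nu_k}=I$. The columns of $s$ are orthogonal, so

$$\psi_k=\frac14\sum_ns_{nk}S_nKq_k=u_ku_k^TKq_k=\frac{|Ku_k|}{\sqrt2}\,u_k.\tag{12}$$

A fixed element of $SO(4)$ at the output maps the $u_k$ to the desired Bell states, up to phases. Thus every $B_m$ in (3) is attained.

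The source (12) is switched by pump frequency. It is natural to ask whether polarization alone can select all four states. One Jones vector $p$, shared by a fixed pump spectrum, cannot do so: $\psi$ is linear in $p\otimes p$, and these vectors span only three dimensions. However, two fixed lines $\pm\nu$ of equal power with separate polarizations suffice.

To see this, put $d(0)=2$, $d(\pm1)=1$, $d(\pm2)=0$ and $d(\pm3)=-1$. For $n=1,\dots,4$, let $D_n$ be diagonal with entries $\frac23d(j-n)$, $j=1,\dots,4$. Up to order and signs these are the entries of $K$. Hence $D_n=O_nKR_n$ with signed permutation matrices $O_n$ and $R_n$. Both determinants can be made $+1$, because the signs multiplying the zero entry of $K$ are free.

In section $n$, let the sidebands have the matrix $O_n$ and the pump pair the matrix $R_n$. Between successive sections add a dispersive fiber of length $\ell$ with $\beta_2\ell(\nu^2-\Omega^2)=\pi/4$. Up to a common phase, it multiplies the contribution of section $n$ by $\zeta^n$, where $\zeta=e^{i\pi/4}$. The sum of $\zeta^{-l}d(l)$ over any four consecutive integers in $[-3,3]$ is $2+\sqrt2$. For the input product polarization $q$ we obtain

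$$\psi=\frac14\sum_n\zeta^nD_nq=\frac{2+\sqrt2}{6}\,Zq,\qquad Z=\mathrm{diag}(\zeta,\zeta^2,\zeta^3,\zeta^4).\tag{13}$$

The matrix $Z$ is equivalent to the two-qubit "B gate" of [18]. Let $u_k$ be the rows of $s/2$. The squared components of $q=Z^{-1}u_k$ sum to $\frac14\sum_j(-i)^j=0$, so $q$ is a product of two pump polarizations. These four settings generate the four states $u_k$, and hence the Bell basis, with

$$B=\frac{3+2\sqrt2}{9}\approx0.648.\tag{14}$$

This is 97% of $B_4$.

Finally, we generate arbitrary states. A simple source uses two sections and one circularly birefringent joint, $W(\omega)=\exp[-i\pi\omega\sigma_y/(4\Delta)]$. On a frequency pair $(\omega,-\omega)$, the joint rotates the $(e_1,e_4)$ plane by $\pi\omega/(2\Delta)$ and fixes $e_2$ and $e_3$. Take $\Omega=13\Delta$, and two pump pairs $(\nu,-\nu)$ with $\nu=-3\Delta$ and $\nu=9\Delta$. Their mixing products are odd multiples of $3\Delta$, and so miss the sidebands.

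All three pairs undergo the same quarter turn $O$, and (1) gives $K+O^TKO=\frac43I$. With power fractions $\lambda_j$ and product polarizations $q_j$,

$$\psi=\tfrac12(OK+KO)(\lambda_1q_1+\lambda_2q_2)=\tfrac23\,O(\lambda_1q_1+\lambda_2q_2).\tag{15}$$

For any unit target $x$, take the Schmidt decomposition $O^Tx=c_1q_1+c_2q_2$ and set $\lambda_j=c_j/(c_1+c_2)$. The output state is exactly $x$, with $B=8/[9(c_1+c_2)^2]\ge4/9$.

More sections approach $B_\infty$. Write any complex unit vector as $x=w\cos\alpha+iw'\sin\alpha$, with $w,w'$ real unit vectors. By (4) and the concavity of the square root, for $O\in SO(4)$,

$$\sqrt2\,h(O^Tx)\ge|KO^Tx|\ge|KO^Tw|\cos^2\alpha+|KO^Tw'|\sin^2\alpha.$$

The mean of $h(O^Tx)$ over $SO(4)$ is therefore at least $r=\kappa/\sqrt2$.

Fix $0<\varepsilon<1/2$. The functions $O\mapsto h(O^Tx)$ have a common Lipschitz constant. Partition $SO(4)$ into small cells and allot points to them approximately in proportion to their measure. This gives $O_1,\dots,O_N$ such that

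$$\frac1N\sum_nh(O_n^Tx)\ge(1-\varepsilon)r\quad\text{for every unit }x.\tag{16}$$

The left side is the maximum of $\mathrm{Re}\langle x,y\rangle$ over the compact set of vectors $y=\frac1N\sum_nO_nKq_n$, where the $q_n$ are unit product vectors. Choose finitely many members $y_j=\frac1N\sum_nO_nKq_{jn}$ such that every point of this set is within $\varepsilon r$ of one of them. Then $\max_j\mathrm{Re}\langle x,y_j\rangle\ge(1-2\varepsilon)r$ for every unit $x$. By the separating hyperplane theorem, the convex hull of the $y_j$ contains the ball of radius $(1-2\varepsilon)r$ about the origin.

Now use $N$ sections with sideband matrices $O_n$, and assign a pair of $H$ polarized lines $\pm\nu_j$ to each $y_j$. Since $SU(2)$ maps $H$ to any unit Jones vector, the joints can give this pair the product polarization $q_{jn}$ in section $n$. Power fractions $\lambda_j$ then produce $\psi=\sum_j\lambda_jy_j$. This finite source generates every pure state exactly, with $B=(1-2\varepsilon)^2\kappa^2$. Letting $\varepsilon\to0$ completes the proof of (3). Any mixed state follows at the same rate by switching at random among its eigenvectors.

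The constructions assume ideal joints and narrow channels. Joint loss will reduce the rates, while Raman photons and multiple pairs will add accidental coincidences, as in other fiber sources. A pump with several lines also scatters photons whose partners fall outside the selected channels, which lowers the heralding efficiency. The sources (10), (11) and (15) need only one internal joint and are the natural candidates for an experiment.

In summary, pump control of a fixed fiber extends from two Bell states to the whole two-photon polarization space, and its best low gain brightness is given exactly by (3). With one pump frequency, interference between scalar and vector scattering raises the rate above that of the ideal scalar source by a factor of 16/9 for one Bell state and 10/9 for two. With two pump frequencies, polarization control alone selects all four Bell states within 3% of the limit for any source in the model.

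Reference

1. X. Li, P. L. Voss, J. E. Sharping, and P. Kumar, Phys. Rev. Lett. 94, 053601 (2005).
2. H. Takesue and K. Inoue, Phys. Rev. A 70, 031802 (2004).
3. Q. Zhou, W. Zhang, J. Cheng, Y. Huang, and J. Peng, Opt. Lett. 34, 2706 (2009); arXiv:0908.1277.
4. Q. Zhou, W. Zhang, P. Wang, Y. Huang, and J. Peng, Opt. Lett. 37, 1679 (2012); Q. Zhou et al., arXiv:1307.7207.
5. E. Meyer-Scott et al., Opt. Express 21, 6205 (2013).
6. Q. Lin, F. Yaman, and G. P. Agrawal, Phys. Rev. A 75, 023803 (2007).
7. J. G. Titchener, A. S. Solntsev, and A. A. Sukhorukov, Phys. Rev. A 92, 033819 (2015).
8. S. Seshadri, H.-H. Lu, D. E. Leaird, A. M. Weiner, and J. M. Lukens, arXiv:2205.06141.
9. S. Shinde et al., arXiv:2605.00214; B. Laudert et al., arXiv:2606.21874.
10. J. Ma et al., arXiv:2308.14251.
11. G. Thik et al., arXiv:2604.19013.
12. T.-C. Wei et al., Phys. Rev. A 71, 032329 (2005).
13. A. Riazi et al., npj Quantum Inf. 5, 77 (2019).
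14. L. Cui, J. Su, J. Li, Y. Liu, X. Li, and Z. Y. Ou, arXiv:1811.07646.
15. E. Brainis, Phys. Rev. A 79, 023840 (2009).
16. S. Hill and W. K. Wootters, Phys. Rev. Lett. 78, 5022 (1997); Y. Makhlin, Quantum Inf. Process. 1, 243 (2002).
17. S. E. Harris, E. O. Ammann, and I. C. Chang, J. Opt. Soc. Am. 54, 1267 (1964).
18. J. Zhang, J. Vala, S. Sastry, and K. B. Whaley, Phys. Rev. Lett. 93, 020502 (2004).
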